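\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}

\newcommand{\HH}{{\rm HH}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ot}{\otimes}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\eps}{\varepsilon}

\title[Graded Hecke algebras from Euler's identity]
{Graded Hecke algebras from Euler's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

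\begin{abstract}
We give a short, self-contained proof of the theorem of Shepler and
Witherspoon that the graded Hecke algebras for a finite group $G$,
acting on a vector space $V$ faithfully or not, are parametrized by the
Hochschild semi-invariants of degree zero. We build the regular
representation of each algebra by correcting the multiplication
operators on $S(V)\# G$ one degree at a time. The correction is given by
a single formula, which is checked with the Jacobi identity and Euler's
identity for homogeneous polynomials. No resolutions, deformation theory,
or rewriting rules are needed. We also shorten the proof that one of
these algebras, for the group $G(r,1,n)$, is isomorphic to an algebra of
Ram and Shepler.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Drinfeld~\cite{Drinfeld} deformed the skew group algebra $S(V)\# G$ of a
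finite linear group by letting the commutator of two vectors take a value
in the group algebra. Those deformations that keep a
Poincar\'e--Birkhoff--Witt (PBW) basis are called graded Hecke algebras.
Among them are the symplectic reflection algebras of Etingof and
Ginzburg~\cite{EG} and, as Ram and Shepler~\cite{RS} proved, the algebras
of Lusztig~\cite{Lusztig}. Shepler and Witherspoon~\cite[Theorem~8.7]{SW}
determined all graded Hecke algebras for an arbitrary representation $V$
of $G$: They correspond to the elements of polynomial degree zero in the
Hochschild cohomology $\HH^2(S(V)\# G)$. Our purpose is to give a simpler
proof of this theorem.

The proof in \cite{SW} moves between the Koszul and bar resolutions by
explicit chain maps, extends cocycles from $S(V)$ to $S(V)\# G$, and uses
a description of graded Hecke algebras as deformations over $\CC[t]$.
Shepler and Witherspoon note that one may instead classify the parameters
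directly, as in \cite[Theorem~1.9]{RS}. Both routes depend on a PBW
criterion \cite[Lemma~1.5]{RS}, which says that two evidently necessary
conditions on the commutators are also sufficient. The difficulty of the
theorem lies in this sufficiency.

Several proofs of the criterion are known (see the survey \cite{SWsurvey}).
Ram and Shepler compare different orders of straightening, an argument
that is completed by Bergman's Diamond Lemma \cite{Bergman}; see
\cite[Theorem~3.1]{SWorbifold}. Etingof and Ginzburg use the deformation
theory of Koszul algebras \cite{BG}, in a version over the ground ring
$\CC G$. Closest to our approach is that of
Griffeth~\cite[Theorem~2.1]{Griffeth}, who follows the classical proof for
Lie algebras \cite[\S17.4]{Humphreys}. He defines actions of both $V$ and
$G$ recursively on ordered monomials. The verification of the relations,
which he describes as lengthy, is omitted there.

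We too construct the regular representation, but without ordering the
variables. The group then keeps its undeformed action on $S(V)\# G$, and
only the commutator relation has to be arranged. We start with the
multiplication operators and remove the error in that relation degree by
degree, using formula (\ref{correction}). The whole construction takes
about a page (Proposition~\ref{module}). The rest of the theorem comes from
one observation in the exterior algebra (Lemma~\ref{divisible}), which
replaces the case analysis of \cite[Lemma~1.8]{RS} and produces the
Hochschild semi-invariants directly. The resulting proof of
Theorem~\ref{main} quotes no outside result.

The correction procedure is modeled on Fedosov's construction of flat
connections \cite{Fedosov}: A Bianchi identity shows that the lowest error
term is closed, and the homotopy of the Poincar\'e lemma removes it.
Sharapov and Skvortsov~\cite{SS} have used a contracting homotopy in
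another way, on a differential graded resolution, to construct formal
deformations of skew group algebras. Our contribution is to apply
Fedosov's device to the multiplication operators themselves, where it
reduces to a few lines of algebra. Unlike Griffeth's argument, ours
requires characteristic zero, which is the setting of \cite{SW}.

In Section~\ref{sec:monomial} we turn to the principal example of
\cite{SW}, the group $G(r,1,n)$ acting through its quotient $\Sym_n$. We
count its graded Hecke algebras, and we derive the isomorphism
\cite[Theorem~9.8]{SW} with the algebra of Ram and Shepler from one
identity in $T(V)\# G$ (Theorem~\ref{iso}). We neither use nor revisit the
explicit lists of semi-invariants for $G(r,p,n)$ in
\cite[Sections~5--7]{SW}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Terminology and notation}

Throughout, $G$ is a finite group acting linearly, perhaps with a kernel,
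on a complex vector space $V$ with basis $v_1,\ldots,v_n$. The dual basis
of $V^*$ is $x_1,\ldots,x_n$. We regard $\Wedge^2(V^*)$ as the space of
skew-symmetric bilinear forms on $V$, with
$(x\wedge y)(v,w)=x(v)y(w)-x(w)y(v)$. The {\bf skew group algebras}
$T(V)\# G$ and $S(V)\# G$ are obtained by adjoining $\CC G$ to the tensor
and symmetric algebras of $V$, with the rule $gv=g(v)g$. Brackets denote
commutators, and $\cyc$ denotes a sum over the three cyclic permutations
of vectors $u,v,w$.

Given forms $a_g\in\Wedge^2(V^*)$ for $g\in G$, put
$$
  \kappa(v,w)=\sum_{g\in G}a_g(v,w)\,g,
  \qquad
  A=(T(V)\# G)\big/\big([v,w]-\kappa(v,w): v,w\in V\big).
$$
Filter $A$ with $V$ in degree $1$ and $G$ in degree $0$. The relations
give a surjection $S(V)\# G\rightarrow\gr A$, so $A$ is spanned by the
{\bf monomials} $v_1^{m_1}\cdots v_n^{m_n}g$.

\begin{defn}
The algebra $A$ is a {\bf graded Hecke algebra} if this surjection is an
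isomorphism, that is, if the monomials are linearly independent in $A$.
The families $\{a_g\}_{g\in G}$ for which this happens make up the
{\bf parameter space} of graded Hecke algebras.
\end{defn}

It is equivalent to ask only that $\gr A\cong S(V)\# G$, since a
surjective endomorphism of a Noetherian ring is injective.

Fix a $G$-invariant Hermitian inner product on $V$ and a set $\mathcal C$
containing one element of each conjugacy class of $G$. For $g\in G$, write
$V^g$ for its fixed space and $c(g)$ for $\codim V^g$. The centralizer
$Z(g)$ preserves the decomposition $V=V^g\oplus(V^g)^\perp$ and the dual
decomposition
$$
  V^*=(V^g)^*\oplus N_g,
$$
where $N_g=((V^g)^\perp)^*$ is the annihilator of $V^g$. The
{\bf Hochschild character} of $g$ is $\chi_g(h)=\det(h|_{(V^g)^\perp})$,
for $h\in Z(g)$. The {\bf Hochschild semi-invariants} of $g$ are the
elements of
$$
  \HH^2(g)=\left(S(V^g)\ot\Wedge^{2-c(g)}((V^g)^*)\right)^{\chi_g}.
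$$
Here the superscript selects those $f$ with $h(f)=\chi_g(h)f$ for all
$h\in Z(g)$, and negative exterior powers are zero. The terminology comes
from the decomposition
$\HH^2(S(V)\# G)\cong\bigoplus_{g\in\mathcal C}\HH^2(g)$ of
Farinati~\cite{Farinati} and Ginzburg and Kaledin~\cite{GK} (see
\cite[Theorem~3.1]{SW}), which our proofs do not use. The semi-invariants
of {\bf degree $0$}, together with zero, form the subspace
$$
  \HH^2(g)_0=\left(\Wedge^{2-c(g)}((V^g)^*)\right)^{\chi_g}.
$$

Finally, choose a nonzero element $\omega_g$ of the line
$\Wedge^{c(g)}(N_g)$, with $\omega_g=1$ when $c(g)=0$. Each
$f\in\HH^2(g)_0$ then determines a skew-symmetric form $f\wedge\omega_g$
on $V$. This is the identification made in \cite[Remark~8.6]{SW}, where
$(f\wedge\omega_g)(v,w)\,g$ is written $f(1\ot1\ot v\wedge w)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The parameter space of graded Hecke algebras}

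We can now state the theorem of Shepler and Witherspoon
\cite[Theorem~8.7]{SW}.

\begin{thm}\label{main}
For any finite group $G$ and finite dimensional complex representation
$V$, the parameter space of graded Hecke algebras is a vector space
isomorphic to $\bigoplus_{g\in\mathcal C}\HH^2(g)_0$. The family
$\{f_g\}_{g\in\mathcal C}$ corresponds to the forms
$$
  a_g=f_g\wedge\omega_g,\qquad
  a_{h^{-1}gh}(v,w)=a_g(h(v),h(w))
  \qquad(g\in\mathcal C,\ h\in G).
$$
\end{thm}

We will identify each of the two spaces with the set of families
$\{a_g\}_{g\in G}$ satisfying the conditions of \cite[(1.6), (1.7)]{RS}:
\begin{gather}
  a_{h^{-1}gh}(v,w)=a_g(h(v),h(w)),\label{equivariance}\\
  \cyc a_g(v,w)\,(g(u)-u)=0,\label{jacobi}
\end{gather}
for all $g,h\in G$ and $u,v,w\in V$. Note that (\ref{equivariance}) says
$h\kappa(v,w)h^{-1}=\kappa(h(v),h(w))$ in $\CC G$. We treat the
semi-invariants first.

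\begin{lemma}\label{divisible}
The formulas in Theorem~\ref{main} define a linear isomorphism from
$\bigoplus_{g\in\mathcal C}\HH^2(g)_0$ onto the space of solutions of
(\ref{equivariance}) and (\ref{jacobi}).
\end{lemma}

\begin{proof}
A solution of (\ref{equivariance}) amounts to a choice of a
$Z(g)$-invariant form $a_g$ for each $g\in\mathcal C$. For such a
solution, (\ref{jacobi}) passes from $g$ to $h^{-1}gh$: Replace $u,v,w$ by
$h(u),h(v),h(w)$ and apply $h^{-1}$. So we may work with one
$g\in\mathcal C$ at a time.

Applying $x\in V^*$ to the left side of (\ref{jacobi}) gives
$(y\wedge a_g)(u,v,w)$, where $y=x\circ(g-1)$. These $y$ fill out the
annihilator $N_g$ of $\Ker(g-1)$. Thus (\ref{jacobi}) says that
$y\wedge a_g=0$ for all $y\in N_g$. Expand $a_g$ in terms of a basis of
$N_g$ and a basis of $(V^g)^*$. For a basis vector $y$, we have
$y\wedge a_g=0$ exactly when $y$ is a factor of every term of $a_g$. Hence
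(\ref{jacobi}) holds if and only if $a_g=f\wedge\omega_g$ for some
$f\in\Wedge^{2-c(g)}((V^g)^*)$, and $f$ is then unique. Since
$h(\omega_g)=\chi_g(h)^{-1}\omega_g$ for $h\in Z(g)$, the form
$f\wedge\omega_g$ is $Z(g)$-invariant if and only if $f\in\HH^2(g)_0$.
\end{proof}

Next we construct an $A$-module. Let $M=S(V)\# G$, on which $V$ and
$\CC G$ act by left multiplication. It is graded by
$M_m=S^m(V)\ot\CC G$, with $M_m=0$ for $m<0$. We write $M_{<m}$ and
$M_{\leq m}$ for the corresponding sums of graded pieces. The partial
derivatives $\partial_i=\partial/\partial v_i$ act on $M$ through the
factor $S(V)$, and Euler's identity reads
$$
  \sum_i v_i\,\partial_i p=mp\qquad(p\in M_m).
$$
Call a linear map $L:V\rightarrow\End_\CC(M)$, $v\mapsto L_v$,
{\bf admissible} if
$$
  hL_vh^{-1}=L_{h(v)}
  \qquad\text{and}\qquad
  L_v(p)-vp\in M_{<m}
$$
for all $h\in G$, $v\in V$, $m\geq0$, and $p\in M_m$.

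\begin{prop}\label{module}
If (\ref{equivariance}) and (\ref{jacobi}) hold, then there is an
admissible $L$ with $[L_v,L_w]=\kappa(v,w)$ for all $v,w\in V$.
\end{prop}

\begin{proof}
Define the error of an admissible map $L$ to be
$$
  R_{v,w}=[L_v,L_w]-\kappa(v,w).
$$
It is bilinear and skew-symmetric in $v,w$, and
$hR_{v,w}h^{-1}=R_{h(v),h(w)}$ by (\ref{equivariance}). It maps $M_m$ into
$M_{\leq m}$, because for $p\in M_m$ both $L_vL_w(p)$ and $L_wL_v(p)$ are
congruent to $vwp$ modulo $M_{\leq m}$. Since $[g,L_u]=L_{g(u)-u}\,g$, the
Jacobi identity in $\End_\CC(M)$ and (\ref{jacobi}) give
\begin{equation}\label{bianchi}
  \cyc\,[L_u,R_{v,w}]=\cyc\,[\kappa(v,w),L_u]
  =\sum_{g\in G}\cyc a_g(v,w)\,L_{g(u)-u}\,g=0.
\end{equation}

Suppose the error vanishes on $M_{<m}$ for some $m\geq0$. We will make it
vanish on $M_{\leq m}$ by changing $L$ on $M_{m+1}$ alone. Apply
(\ref{bianchi}) to $q\in M_{m-1}$. The error kills both $q$ and
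$L_u(q)-uq$, so
\begin{equation}\label{closed}
  \cyc R_{v,w}(uq)=0.
\end{equation}
Define an operator $D_v$ on $M$ by
\begin{equation}\label{correction}
  D_v=\frac{1}{m+2}\sum_i R_{v,v_i}\circ\partial_i
  \quad\text{on } M_{m+1},
\end{equation}
and by $D_v=0$ on the other graded pieces. For $p\in M_m$, the product
rule, then (\ref{closed}) with $u=v_i$ and $q=\partial_ip$, and then
Euler's identity yield
\begin{align*}
  (m+2)\big(D_v(wp)-D_w(vp)\big)
  &=2R_{v,w}(p)+\sum_i\big(R_{v,v_i}(w\,\partial_ip)
                          +R_{v_i,w}(v\,\partial_ip)\big)\\
  &=2R_{v,w}(p)+\sum_iR_{v,w}(v_i\,\partial_ip)\\
  &=(m+2)\,R_{v,w}(p).
\end{align*}

Put $L'=L-D$. We have $D_v(M_{m+1})\subset M_{\leq m}$. We also have
$hD_vh^{-1}=D_{h(v)}$, because both $R$ and the differential
$p\mapsto\sum_iv_i\ot\partial_ip$ are $G$-equivariant. So $L'$ is
admissible. As $D$ kills $M_{\leq m}$, the error of $L'$ at
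$p\in M_{\leq m}$ is
$$
  R_{v,w}(p)-D_v(wp)+D_w(vp).
$$
Each term is zero if $p\in M_{<m}$, and we have just seen that the sum is
zero if $p\in M_m$.

Now begin with $L_v(p)=vp$ and carry out this step for $m=0,1,2,\ldots$
in turn; the hypothesis is empty for $m=0$. The operators change at most
once on each graded piece, so they stabilize to an admissible map. Its
error on $M_{\leq m}$ involves only the operators on $M_{\leq m+1}$, which
are final after step $m$. The error is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{divisible}, we need only show that $A$ is a graded Hecke
algebra if and only if (\ref{equivariance}) and (\ref{jacobi}) hold.

In $A$, the identities $h[v,w]h^{-1}=[h(v),h(w)]$ and $\cyc[[v,w],u]=0$
take the form
$$
  h\kappa(v,w)h^{-1}=\kappa(h(v),h(w)),
  \qquad
  \sum_{g\in G}\cyc a_g(v,w)(g(u)-u)\,g=0.
$$
If the monomials are linearly independent, we obtain (\ref{equivariance})
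and (\ref{jacobi}) by comparing coefficients.

Conversely, assume these two conditions and take $L$ as in
Proposition~\ref{module}. Then $M$ is an $A$-module, with $v\in V$ acting
by $L_v$ and $G$ acting by left multiplication. The monomial
$v_1^{m_1}\cdots v_n^{m_n}g$ of $A$ sends $1\in M$ to the same monomial in
$M$, plus terms of lower degree. These images are linearly independent,
and hence so are the monomials in $A$.
\end{proof}

\begin{remark}
The step $m=0$ gives $L_v(w)=vw+\frac12\kappa(v,w)$ for $v,w\in V$. When
$G$ is trivial, this is the beginning of the familiar action of a Weyl
algebra on $S(V)$ by multiplication plus contraction, which also proves
the PBW property in that case (see, for example, the second proof of
\cite[Proposition~2.2]{Etingof}).
\end{remark}

Reading off the summands in Theorem~\ref{main}, we recover the explicit
classification \cite[Corollary~8.17]{SW}.

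\begin{cor}\label{count}
The graded Hecke algebras for $G$ and $V$ are obtained by making the
following independent choices for $g\in\mathcal C$ and extending to
conjugates by (\ref{equivariance}):
\begin{itemize}
\item if $V^g=V$, any $Z(g)$-invariant skew-symmetric form $a_g$;
\item if $c(g)=2$ and $\chi_g$ is trivial, any skew-symmetric form $a_g$
with $a_g(V^g,V)=0$, that is, any multiple of $\omega_g$;
\item otherwise, $a_g=0$.
\end{itemize}
If $d$ elements of $\mathcal C$ are of the second kind, the parameter
space has dimension
$$
  d+\sum_{g\in\mathcal C,\ V^g=V}\dim\big(\Wedge^2(V)\big)^{Z(g)}.
$$
\end{cor}

\begin{proof}
If $c(g)=0$, then $\HH^2(g)_0=(\Wedge^2(V^*))^{Z(g)}$, which is dual to
$(\Wedge^2(V))^{Z(g)}$. If $c(g)=1$, then $g$ acts trivially on $(V^g)^*$
while $\chi_g(g)\neq1$, so $\HH^2(g)_0=0$. If $c(g)=2$, then $\HH^2(g)_0$
is $\CC$ when $\chi_g$ is trivial and zero otherwise. If $c(g)>2$, it is
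zero by definition.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to the nonfaithful action of $G(r,1,n)$}
\label{sec:monomial}

In this section $n\geq3$ and $G=G(r,1,n)=(\ZZ/r\ZZ)^n\rtimes\Sym_n$. We
write $\xi_1,\ldots,\xi_n$ for the standard generators of $(\ZZ/r\ZZ)^n$
and compose permutations from right to left. The $\xi_i$ act trivially on
$V$, and $\Sym_n$ permutes $v_1,\ldots,v_n$. For an element
$\xi_1^{b_1}\cdots\xi_n^{b_n}\sigma$, the {\bf color} of a cycle of
$\sigma$ is the sum modulo $r$ of the $b_i$ along that cycle. Conjugacy
classes correspond to the multisets of pairs (length, color) of cycles
\cite[Chapter~I, Appendix~B]{Macdonald}.

\begin{prop}\label{dimension}
For this action, the parameter space of graded Hecke algebras has
dimension
$$
  r\binom{n+r-4}{r-1}+\binom r2\binom{n+r-3}{r-1}.
$$
The first summand comes from the elements lying over $3$-cycles, one
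parameter for each conjugacy class, and the second from $(\ZZ/r\ZZ)^n$.
\end{prop}

\begin{proof}
We use Corollary~\ref{count}. If $c(g)=2$, then $g$ lies over a product of
two disjoint transpositions or over a $3$-cycle. In the first case, either
of the two cycles of $g$ of length $2$ (with its factors $\xi_i$)
centralizes $g$, and $\chi_g$ takes the value $-1$ on it. In the second
case, $Z(g)$ acts on $(V^g)^\perp$ by powers of the $3$-cycle, so $\chi_g$
is trivial. A class of this type is given by the color of the $3$-cycle
and a multiset of $n-3$ colors. This accounts for the first summand.

If $c(g)=0$, then $g\in(\ZZ/r\ZZ)^n$, and $Z(g)$ acts through the group of
all permutations that preserve colors. A skew-symmetric form is invariant
exactly when its value at $(v_i,v_j)$ depends only on the colors of $i$
and $j$, and vanishes when they agree. So there is one parameter for each
pair of distinct colors occurring in $g$. A given pair occurs in as many
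classes as there are multisets of $n-2$ colors, which gives the second
summand.
\end{proof}

\begin{remark}
The count preceding equation (9.1) in the version of \cite{SW} cited below
includes only the first summand. The second is nonzero for $r\geq2$. For
example, $\kappa(v_i,v_j)=\xi_i-\xi_j$ satisfies (\ref{equivariance}) and
(\ref{jacobi}).
\end{remark}

We now compare two algebras. Following \cite[Definition~9.2]{SW}, let
$A_{r,1,n}$ be the graded Hecke algebra whose forms are supported on the
conjugacy class of $(1,2,3)$ and normalized by
$a_{(1,2,3)}(v_1-v_2,v_2-v_3)=1$. Following Ram and
Shepler~\cite[Section~5]{RS}, let $H^*_{r,1,n}$ be generated by $\CC G$
and pairwise commuting elements $z_1,\ldots,z_n$, subject to
\begin{equation}\label{hstar}
\begin{gathered}
  \xi_iz_k=z_k\xi_i,\qquad\quad
  s_iz_k=z_ks_i\ \ (k\neq i,i+1),\\
  s_iz_{i+1}=z_is_i+\sum_{b=0}^{r-1}\xi_i^b\xi_{i+1}^{-b},
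\end{gathered}
\end{equation}
where $s_i=(i,i+1)$. The next result is \cite[Theorem~9.8]{SW}; see also
Calvert~\cite{Calvert}.

\begin{thm}\label{iso}
The algebras $A_{r,1,n}$ and $H^*_{r,1,n}$ are isomorphic.
\end{thm}

We use the change of generators of \cite[(9.10)]{SW}, which is adapted
from \cite[Theorem~3.5]{RS}. The saving comes from computing in
$T(V)\# G$, where $G$ simply permutes the $v_i$, instead of in
$H^*_{r,1,n}$. For $i\neq j$, put
$$
  t_{ij}=t_{ji}=\sum_{b=0}^{r-1}\xi_i^b\xi_j^{-b}\,(i,j).
$$
Conjugation by an element of $G$ lying over $\sigma$ sends $t_{ij}$ to
$t_{\sigma(i)\sigma(j)}$ and $v_i$ to $v_{\sigma(i)}$. Every term of
$t_{ij}$ lies over $(i,j)$. Hence, for distinct indices,
\begin{equation}\label{commute}
  t_{ij}\ \text{ commutes with }\
  v_k,\quad v_i+v_j,\quad t_{kl},\quad t_{ik}+t_{jk}
\end{equation}
in $T(V)\# G$. (The last two are the well-known infinitesimal braid
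relations.) In particular, $c_{ijk}=[t_{ij},t_{jk}]$ is unchanged by
cyclic permutations of $i,j,k$.

\begin{lemma}\label{kappa}
The algebra $A_{r,1,n}$ has
$\kappa(v_i,v_j)=\frac13\sum_{k\neq i,j}c_{ijk}$ for $i\neq j$.
\end{lemma}

\begin{proof}
The form $\frac13(x_1\wedge x_2+x_2\wedge x_3+x_3\wedge x_1)$ annihilates
$V^{(1,2,3)}$ and takes the value $1$ at $(v_1-v_2,v_2-v_3)$, so it is
$a_{(1,2,3)}$. The conjugates of $(1,2,3)$ are the elements
$\xi_i^a\xi_j^b\xi_k^{-a-b}(i,j,k)$. By (\ref{equivariance}), such an
element carries the form
$\frac13(x_i\wedge x_j+x_j\wedge x_k+x_k\wedge x_i)$. Multiplying out
gives
$$
  t_{ij}t_{jk}=\sum_{a,b=0}^{r-1}\xi_i^a\xi_j^b\xi_k^{-a-b}\,(i,j,k),
$$
which is the sum of the conjugates lying over $(i,j,k)$. Likewise
$t_{jk}t_{ij}$ is the sum of those lying over $(k,j,i)$. The corresponding
forms take the values $\frac13$ and $-\frac13$ at $(v_i,v_j)$, and all
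other forms vanish there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
Let $\eps_{ij}$ be the sign of $j-i$. In the algebra freely generated by
$\CC G$ and $z_1,\ldots,z_n$, define new generators $v_1,\ldots,v_n$ by
$$
  z_i=\tfrac{\sqrt3}{2}\,v_i-y_i,
  \qquad\text{where}\quad
  y_i=\tfrac12\sum_{j\neq i}\eps_{ij}t_{ij}\in\CC G.
$$
The element $y_k$ commutes with every $\xi_i$, and with $s_i$ when
$k\neq i,i+1$. Also $s_iy_{i+1}s_i=y_i-t_{i,i+1}$, while the last relation
in (\ref{hstar}) says $s_iz_{i+1}s_i=z_i+t_{i,i+1}$. So (\ref{hstar}) is
equivalent to
$$
  \xi_iv_k=v_k\xi_i,\qquad
  s_iv_k=v_ks_i\ \ (k\neq i,i+1),\qquad
  s_iv_{i+1}s_i=v_i.
$$
These relations present $T(V)\# G$. Thus $H^*_{r,1,n}$ is the quotient of
$T(V)\# G$ by the commutators $[z_i,z_j]$, $i\neq j$, which we now
compute.

By (\ref{commute}), the mixed terms cancel:
$$
  [v_i,y_j]+[y_i,v_j]=\tfrac12\eps_{ij}\,[t_{ij},v_i+v_j]=0.
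$$
Two of the elements $t_{kl}$ commute unless they share exactly one index,
so
\begin{align*}
  4[y_i,y_j]
  &=\sum_{k\neq i,j}\big(\eps_{ij}\eps_{jk}[t_{ij},t_{jk}]
     +\eps_{ik}\eps_{jk}[t_{ik},t_{jk}]
     +\eps_{ik}\eps_{ji}[t_{ik},t_{ji}]\big)\\
  &=\sum_{k\neq i,j}\big(\eps_{ij}\eps_{jk}+\eps_{jk}\eps_{ki}
     +\eps_{ki}\eps_{ij}\big)\,c_{ijk}.
\end{align*}
The three signs $\eps_{ij},\eps_{jk},\eps_{ki}$ are never all equal, so
each coefficient in the last sum is $-1$. By Lemma~\ref{kappa},
$$
  [z_i,z_j]=\tfrac34\big([v_i,v_j]-\kappa(v_i,v_j)\big)
  \qquad\text{in } T(V)\# G.
$$
Hence $H^*_{r,1,n}$ and $A_{r,1,n}$ are quotients of $T(V)\# G$ by the
same ideal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
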